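\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\sep}{sep}

\title{\bf The $k$-point function for high-dimensional percolation\\ via the second moment method}
\author{Claude}
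\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the critical $k$-point function of percolation in dimension $d>6$ satisfies
\[
T(x_1,\ldots,x_k)\sim V^{k-2}A^{2k-3}G(x_1,\ldots,x_k)
\qquad\text{as }\min_{i\neq j}\|x_i-x_j\|\to\infty,
\]
where $A$ and $V$ are positive constants and $G(x_1,\ldots,x_k)$ is a sum over binary trees of products of lattice Green's functions. Aizenman and Newman (1984) conjectured this formula, and Blanc-Renaudie and Hutchcroft (2026) proved it in this generality. Our only high-dimensional input is the classical case $k=2$. The main new step is a variance bound for a weighted count of the places where a long connection can be cut. This bound replaces the lace expansion analysis and the construction of the incipient infinite cluster on which the earlier proofs depend.
\end{abstract}

\section{Introduction}

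Above six dimensions, a large critical percolation cluster is expected to resemble the trace of a critical branching random walk. The different branches of a cluster must avoid one another, but in high dimensions they would seldom meet anyway, and the constraint should affect only the values of constants. Hara and Slade \cite{HS} confirmed this \textbf{mean-field} picture at the level of critical exponents using the lace expansion, and the same method later gave the first-order asymptotics of the two-point function \cite{HHS,Hara,FH}.

A finer test of the picture is the probability that $k$ distant points lie in one cluster. Aizenman and Newman \cite{AN} bounded this probability by a sum over trees, and conjectured that their bound becomes asymptotically exact once each branch point is given a constant weight. Two proofs appeared in 2026. Chatterjee, Chinmay, Hanson, and Sosoe \cite{CCHS2} treated points whose mutual distances are all of the same order. Blanc-Renaudie and Hutchcroft \cite{BH} independently allowed the distances to diverge at arbitrary rates.

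Each of these proofs rests on a substantial mixing theorem, which says that the configuration near an endpoint of a long connection forgets what happens far away. In \cite{BH} this theorem is obtained from a lace expansion. In \cite{CCHS2} it is imported from \cite{CCHS1}, where Kesten's construction of the incipient infinite cluster is carried out in high dimensions by cluster-gluing methods. In this paper we obtain the required mixing from a second moment computation, and then derive the full $k$-point theorem of \cite{BH} from it by an elementary argument.

\subsection{The $k$-point function}

Let $\Z^d_L$ be the graph on $\Z^d$ whose edges join points at $\ell^1$ distance between $1$ and $L$. We write $\P$ for bond percolation on this graph at its critical parameter $p=p_c\in(0,1)$, and $T(x_1,\ldots,x_k)$ for the probability that $x_1,\ldots,x_k$ all lie in one cluster. The two-point function is denoted by $\tau(x,y)=\tau(y-x)$. Let $\|\cdot\|$ be the Euclidean norm and let $G(x)\sim c_d\|x\|^{2-d}$ be the Green's function of simple random walk on $\Z^d$. Our hypothesis is that there is a constant $A>0$ with
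\begin{equation}\label{A}\tag{A}
\tau(x)\sim A\,G(x)\qquad\text{as }x\to\infty.
\end{equation}
This is a theorem of Hara, van der Hofstad, and Slade \cite{HHS} when $d>6$ and $L$ is sufficiently large. For $L=1$ it is due to Hara \cite{Hara} when $d\geq19$ and to Fitzner and van der Hofstad \cite{FH} when $d\geq 11$.

Let $\Tr(k)$ contain one representative of each isomorphism class of trees with leaves labelled $1,\ldots,k$ and all other vertices of degree three. We name these \textbf{internal} vertices $k+1,\ldots,2k-2$. Given $x=(x_1,\ldots,x_k)$, the symbol $\sum_y$ denotes a sum over all $y\in(\Z^d)^{2k-2}$ with $y_i=x_i$ for $i\leq k$. We set
\[
G(x_1,\ldots,x_k)=\sum_{\cT\in\Tr(k)}\sum_y\prod_{\{i,j\}\in E(\cT)}G(y_j-y_i).
\]
For any tuple of points we write $\sep(y)=\min_{i\neq j}\|y_i-y_j\|$.

\begin{theorem}[The $k$-point function]\label{thm:main}
Let $d>6$ and $L\geq1$, and suppose that \eqref{A} holds. There is a constant $V>0$ such that, for every $k\geq2$,
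\[
T(x_1,\ldots,x_k)\sim V^{k-2}A^{2k-3}G(x_1,\ldots,x_k)\qquad\text{as }\sep(x)\to\infty.
\]
\end{theorem}

The estimate \eqref{A} is the case $k=2$ of \cite[Theorem 1.4]{BH}, and is quoted there from \cite{HHS,Hara}. Theorem~\ref{thm:main} therefore contains that theorem in full. It also applies to the nearest-neighbour model in every dimension $d\geq11$.

\begin{remark}[Scaling limits]
The $k$-point asymptotics lead to super-Brownian scaling limits for the cluster as a measure and as a set \cite{BH,CCFK}, and \cite{BH} goes on to prove convergence of its intrinsic metrics. We do not reprove these further results.
\end{remark}

\subsection{Mixing from the two-point function}

An \textbf{obstacle} is a finite set $W$ of vertices and edges. We write $\P^W$ for the law of percolation conditioned on all edges that belong to $W$ or touch a vertex of $W$ being closed, and set $\tau^W(a,b)=\P^W(a\lra b)$. Our mixing statement is the following.

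\begin{theorem}[The two-blob function]\label{thm:blob}
Let $d>6$ and $L\geq1$, and suppose that \eqref{A} holds. There is a function $h$ from obstacles to $[0,1]$, with $h(\emptyset)=1$, such that for all obstacles $W$ and $W'$,
\[
\frac{\tau^{W\cup(x+W')}(0,x)}{\tau(x)}\longrightarrow h(W)h(W')\qquad\text{as }x\to\infty.
\]
\end{theorem}

By inclusion-exclusion, this says that conditionally on $0\lra x$ the configurations near $0$ and near $x$ converge to two independent copies of one measure, the incipient infinite cluster. That measure was first constructed in high dimensions by van der Hofstad and J\'arai \cite{HJ}. The independence is the \emph{two-blob estimate} of \cite[Theorem 1.11]{BH}, whose authors expected that it could be deduced from \eqref{A} using \cite{CCHS1}. A related factorization is proved in \cite{ASS} from the existence of the incipient infinite cluster. We use none of these results.

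The idea of the proof is to cut the connection. If $z$ is a long vector, the connections $0\lra u$ and $u+z\lra x$ barely interact. Opening a segment from $u$ to $u+z$ joins them into a connection from $0$ to $x$. We count the ways in which a given configuration can arise like this, weighting $u$ so that many scales contribute equally, and show that the count is close to $1$ on the event $0\lra x$. Taking expectations then separates the dependence on $W$ from the dependence on $x$ and $W'$.

\begin{remark}[Ideas from earlier work]
The overall plan of passing from a two-blob estimate to a factorization theorem and then to a sum over trees is that of \cite{BH}. From the same paper we take the idea of ruling out extra arms at branch points and the one-vertex resampling used in Lemma~\ref{lem:degenerate}. A canonical tree defined by pivotal edges is used in \cite{CCHS2}. Separating two clusters to make the triangle diagram small goes back to \cite{AN,BA}, and deriving ratio limit theorems from local patterns goes back to Kesten \cite{Kesten}. To our knowledge the law of large numbers in Lemma~\ref{lem:LLN} is new, as is the use of the cutting operation of Lemma~\ref{lem:cut} to prove factorization.
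\end{remark}

\subsection{Organization}

\begin{itemize}
\item In Section~\ref{sec:blob} we collect some standard estimates, prove the law of large numbers, and deduce Theorem~\ref{thm:blob}.
\item In Section~\ref{sec:avoid} we compute the probability of several mutually avoiding connections, by replacing each long connection with two short ones.
\item In Section~\ref{sec:kpoint} we write the $k$-point event, up to a small error, as a disjoint union of events of this kind, and deduce the asymptotic formula.
\item In Appendix~\ref{sec:positive} we check that $V$ is positive.
\end{itemize}

From now on we assume that $d>6$ and that \eqref{A} holds. Constants $c,C$ may depend on $d$, $L$, and $k$. We write $B_r(a)$ for the set of lattice points within distance $r$ of $a$.

\section{Second moment analysis of the two-blob function}\label{sec:blob}

In this section we prove Theorem~\ref{thm:blob}. We begin with the estimates that control the error terms throughout the paper.

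\subsection{Basic estimates}

We repeatedly use the BK inequality \cite[Section 2.3]{Grimmett}: the probability that several connections are realized by edge-disjoint open paths is at most the product of their probabilities. An infinite cluster is a.s.\ unique when it exists \cite{AKN}, so the Harris inequality gives $\P(0\lra\infty)^2\leq\tau(x)$ for all $x$. Hence all clusters are a.s.\ finite.

By \eqref{A} we have $\tau(x)\asymp(1+\|x\|)^{2-d}$. Since every point $v$ is at distance at least $\|a-b\|/2$ from $a$ or from $b$,
\begin{equation}\label{eq:3G}
\tau(a,v)\tau(v,b)\leq C\tau(a,b)\bigl(\tau(a,v)+\tau(b,v)\bigr).
\end{equation}
As $d>6$ we have $\tau\in\ell^{3/2}$, so that the convolution $\tau^{*2}$ lies in $\ell^3$ by Young's inequality. H\"older's inequality now gives
\begin{equation}\label{eq:triangle}
\delta(R):=\sup_{y}\sum_{\|v\|>R}\tau(v)\tau^{*2}(v-y)\longrightarrow0\qquad\text{as }R\to\infty.
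\end{equation}
In particular, both $\tau^{*2}$ and $\tau^{*3}$ vanish at infinity.

For an obstacle $U$, let $[U]$ consist of the vertices of $U$ and the endpoints of its edges. A connection that is destroyed by $U$ must pass through $[U]$, so that
\begin{equation}\label{eq:remove}
0\leq\tau^W(a,b)-\tau^{W\cup U}(a,b)\leq\sum_{v\in[U]}\tau(a,v)\tau(v,b)
\leq C\tau(a,b)\sum_{v\in[U]}\bigl(\tau(a,v)+\tau(b,v)\bigr).
\end{equation}

A \textbf{system} $S$ consists of an obstacle $W$ and pairs $(a_1,b_1),\ldots,(a_m,b_m)$ of vertices with $a_j\neq b_j$. Let $K_j$ be the vertex set of the cluster of $a_j$, let $K=W\cup K_1\cup\cdots\cup K_m$, and define
\[
\mu_S[f]=\frac{\E^W\bigl[f\cdot\one(b_j\in K_j\text{ for all }j,\text{ and }K_1,\ldots,K_m\text{ are distinct})\bigr]}{\prod_{j=1}^m\tau(a_j,b_j)},
\qquad Q(S)=\mu_S[1].
\]
The BK inequality gives $Q(S)\leq1$. Write $S+(a,b)$ for the system with one more pair. Conditioning on $K_1,\ldots,K_m$ shows that if $f$ is a function of these clusters then
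\begin{equation}\label{eq:markov}
\mu_{S+(a,b)}[f]=\mu_S\left[f\cdot\frac{\tau^K(a,b)}{\tau(a,b)}\right].
\end{equation}
If $v$ and $b_j$ belong to $K_j$ then some vertex has edge-disjoint connections to $a_j$, $b_j$, and $v$. Summing over this vertex and using the BK inequality and \eqref{eq:3G}, we get
\begin{equation}\label{eq:density}
\mu_S[\one(v\in K_j)]\leq C\bigl(\tau^{*2}(a_j,v)+\tau^{*2}(b_j,v)\bigr).
\end{equation}
Finally, add the pairs one at a time using \eqref{eq:markov}. At each step, compare $\tau^K$ with $\tau^W$ by \eqref{eq:remove} and average the error by \eqref{eq:density}. This yields
\begin{equation}\label{eq:indep}
0\leq\prod_{j=1}^m\frac{\tau^W(a_j,b_j)}{\tau(a_j,b_j)}-Q(S)\leq C\sum_{i<j}\ \sum_{v\in\{a_i,b_i\}}\ \sum_{v'\in\{a_j,b_j\}}\tau^{*3}(v,v').
\end{equation}

\subsection{A law of large numbers for cuts}

Let $n,\rho\geq2$ be integers and put $z=(n,0,\ldots,0)$. Let $\sigma_u$ be the straight path of $n$ nearest-neighbour edges from $u$ to $u+z$, and let $\omega$ denote the set of open edges. Given a distant point $x$, define
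\[
\cC_u=\{0\lra u\nleftrightarrow u+z\lra x\},\qquad
N_u=p^{-n}\,\one(\sigma_u\text{ is open})\,\P(\cC_u\mid\omega\setminus\sigma_u).
\]
Opening $\sigma_u$ in a configuration of $\cC_u$ connects $0$ to $x$. Hence
\begin{equation}\label{eq:Nu}
0\leq N_u\leq p^{-n}\one(0\lra x)\qquad\text{and}\qquad\E[N_u\one_F]=\P(\cC_u\cap F)
\end{equation}
for every event $F$ that does not depend on the edges of $\sigma_u$. We set
\[
N=\sum_uw(u)N_u,\qquad\text{where}\qquad w(u)=\frac{\one(\rho\leq\|u\|\leq\rho^2)}{Z\|u\|^2}
\]
and $Z$ is chosen so that $\sum_uw(u)\tau(u)=1$. Note that $Z\asymp\log\rho$.

For the rest of this section, $o(1)$ denotes a quantity that vanishes when we take the upper limit of its absolute value as $x\to\infty$, then as $\rho\to\infty$, and then as $n\to\infty$. Since $w$ has finite support, \eqref{A} allows us to replace $\tau(u+z,x)$ by $\tau(x)$ in the first of these limits.

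\begin{lemma}[Law of large numbers]\label{lem:LLN}
We have $\E\bigl[(N-1)^2\mid0\lra x\bigr]=o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:LLN}]
As $N$ vanishes unless $0\lra x$, it suffices to show that $\E N=(1+o(1))\tau(x)$ and $\E N^2\leq(1+o(1))\tau(x)$.

\medskip\noindent\textbf{The first moment.}
Apply \eqref{eq:indep} to the pairs $(0,u)$ and $(u+z,x)$. Its right-hand side is
\[
C\bigl(\tau^{*3}(x)+\tau^{*3}(x-u)+\tau^{*3}(u+z)+\tau^{*3}(z)\bigr),
\]
which is $o(1)$ uniformly on the support of $w$. Thus, uniformly in the obstacle $U$,
\begin{equation}\label{eq:first}
\sum_uw(u)\P^U(\cC_u)=\sum_uw(u)\tau^U(0,u)\tau^U(u+z,x)+o(1)\tau(x).
\end{equation}
Taking $U=\emptyset$ and using \eqref{eq:Nu} gives $\E N=(1+o(1))\tau(x)$.

\medskip\noindent\textbf{Two cuts.}
Suppose that $\sigma_u$ and $\sigma_v$ are vertex-disjoint, and condition on all edges outside them. The events $\{\omega\cup\sigma_v\in\cC_u\}$ and $\{\omega\cup\sigma_u\in\cC_v\}$ are then independent, since the first depends only on $\sigma_u$ and the second only on $\sigma_v$. Their conditional probabilities are the values taken by $p^nN_u$ and $p^nN_v$ when both segments are open. Both segments are open with probability $p^{2n}$, so
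\[
\E[N_uN_v]=\P(\omega\cup\sigma_v\in\cC_u\text{ and }\omega\cup\sigma_u\in\cC_v).
\]
Suppose that this event holds, and write $K(a)$ for the cluster of $a$ in $\omega$. Opening either segment leaves $0$ disconnected from $x$, so $K(0)\neq K(x)$ and neither segment meets both of these clusters. Each of the two clusters meets a segment, since $0\lra u$ and $x\lra u+z$ in $\omega\cup\sigma_v$. After possibly exchanging $u$ and $v$, we may therefore assume that $K(0)$ meets only $\sigma_u$ and $K(x)$ meets only $\sigma_v$.

Opening $\sigma_v$ does not change $K(0)$, so $u\in K(0)$. In the same way $v+z\in K(x)$. The point $u+z$ is not in $K(x)$ but becomes connected to $x$ when $\sigma_v$ is opened, so $K(u+z)$ meets $\sigma_v$. In the same way $K(v)$ meets $\sigma_u$. The clusters $K(u+z)$ and $K(v)$ thus meet both segments, and so differ from $K(0)$ and $K(x)$. Either they coincide, or they provide two disjoint connections between the segments. By the BK inequality, this case has probability at most $\tau(u)\,g(v-u)\,\tau(v+z,x)$, where
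\[
g(y)=\tau(y-z)+\P(\sigma_0\lra\sigma_y)^2.
\]

If instead $\sigma_u$ and $\sigma_v$ intersect, then $\E[N_uN_v]\leq p^{-n}\tau(u)\tau(u+z,x)$ by \eqref{eq:Nu}. We redefine $g(y)=p^{-n}$ for the finitely many $y$ such that $\sigma_y$ meets $\sigma_0$. For each fixed $n$ we then have $g(y)\sim\tau(y)$ as $y\to\infty$, and
\begin{equation}\label{eq:second}
\limsup_{x\to\infty}\frac{\E N^2}{\tau(x)}\leq2\sum_{u,v}w(u)w(v)\tau(u)g(v-u).
\end{equation}

\medskip\noindent\textbf{Summing over scales.}
Fix $n$ and $\eps>0$. By \eqref{A} there is $\lambda\geq2$ such that, for large $\rho$, we have $g(v-u)\leq(1+\eps)\tau(v)$ whenever $\|u\|\geq\rho$ and $\|v\|>\lambda\|u\|$. At most one of $(u,v)$ and $(v,u)$ is such a pair, so these pairs contribute at most $(1+\eps)(\sum_uw(u)\tau(u))^2=1+\eps$ to the right-hand side of \eqref{eq:second}. For the other pairs, separating the cases $\|v\|\leq\|u\|/2$ and $\|v\|>\|u\|/2$ shows that
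\[
\sum_{0<\|v\|\leq\lambda\|u\|}\|v\|^{-2}g(v-u)\leq C(n,\lambda)
\]
uniformly in $u$. They therefore contribute at most $2C(n,\lambda)/Z$, which tends to zero as $\rho\to\infty$. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The two-blob function}

\begin{proof}[Proof of Theorem~\ref{thm:blob}]
Let $U=W\cup(x+W')$ and let $F$ be the event on which we condition to obtain $\P^U$. For large $x$ the probability of $F$ is a positive constant. When $\rho$ and then $x$ are large, $F$ does not depend on any $\sigma_u$ with $w(u)>0$. Lemma~\ref{lem:LLN} and Cauchy--Schwarz give
\[
\P(F\cap\{0\lra x\})=\E[N\one_F]+o(1)\tau(x).
\]
Dividing by $\P(F)$ and applying \eqref{eq:Nu} and \eqref{eq:first}, we obtain
\[
\tau^U(0,x)=\sum_uw(u)\tau^U(0,u)\tau^U(u+z,x)+o(1)\tau(x).
\]
By \eqref{eq:remove}, each factor feels only one of the two obstacles. Indeed, $\tau^U(0,u)\to\tau^W(0,u)$ as $x\to\infty$, while
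\[
0\leq\tau^{x+W'}(u+z,x)-\tau^U(u+z,x)\leq\sum_{v\in[W]}\tau(u+z,v)\tau(v,x)=o(1)\tau(x)
\]
uniformly on the support of $w$. It follows that
\begin{equation}\label{eq:linear}
\frac{\tau^U(0,x)}{\tau(x)}=\sum_uw(u)\tau^W(0,u)\,\frac{\tau^{W'}(0,u+z-x)}{\tau(x)}+o(1).
\end{equation}

First take $W'=\emptyset$. The last fraction tends to $1$ as $x\to\infty$, so
\[
\frac{\tau^W(0,x)}{\tau(x)}=\sum_uw(u)\tau^W(0,u)+o(1).
\]
The sum does not involve $x$, and the left-hand side does not involve $\rho$ or $n$. The upper and lower limits of the left-hand side must therefore agree. We call their common value $h(W)$, and note that the sum equals $h(W)+o(1)$. For general $W'$, we now know that the last fraction in \eqref{eq:linear} tends to $h(W')$. The right-hand side of \eqref{eq:linear} is thus $h(W)h(W')+o(1)$, as required.
\end{proof}

\section{Asymptotics for mutually avoiding connections}\label{sec:avoid}

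In this section we show that $Q$ factorizes for systems in the shape of a tree. This is a special case of the factorization theorem \cite[Theorem 3.1]{BH}, which we prove by a different method. From here on all obstacles are sets of vertices.

A \textbf{junction} $J$ consists of a finite connected subgraph $D$ of $\Z^d_L$ and three distinct edges $\{u_\ell,a_\ell\}$, $\ell=1,2,3$, called its \textbf{exits}, such that $u_\ell\in D$, $a_\ell\notin D$, and $u_1=0$.

Let $k\geq3$. For each $\cT\in\Tr(k)$, fix a numbering $1,2,3$ of the edges at each internal vertex. Given points $y=(y_1,\ldots,y_{2k-2})$ and a junction $J_i$ for each internal vertex $i$, write $\bJ=(J_i)$ and define a system $S(\cT,y,\bJ)$ as follows. Its obstacle is the vertex set of $\bigcup_i(y_i+D_i)$, and it has one pair for each edge $e$ of $\cT$. The member of this pair associated with an endpoint $i$ of $e$ is $y_i$ if $i$ is a leaf, and is $y_i+a_{i,\ell}$ if $i$ is internal and $e$ is its $\ell$th edge.

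\begin{theorem}[Factorization]\label{thm:factor}
There is a function $q$ from junctions to $[0,1]$ such that, for each $k\geq 3$, $\cT\in\Tr(k)$, and $\bJ$,
\[
Q\bigl(S(\cT,y,\bJ)\bigr)\longrightarrow\prod_{i=k+1}^{2k-2}q(J_i)\qquad\text{as }\sep(y)\to\infty.
\]
\end{theorem}

The point of the proof is that a long connection can be replaced by two connections with free ends. The \textbf{size} of a system is $|W|+m$, and its \textbf{marked points} are the points of $W$ and of its pairs.

\begin{lemma}[Cutting a connection]\label{lem:cut}
For every $s<\infty$ and $\eps>0$ there is $\rho<\infty$ with the following property. Let $S$ be a system of size at most $s$ and let $\|a-b\|\geq\rho$. Let $a'$ and $b'$ be at distance at least $\rho$ from each other, from $a$ and $b$, and from all marked points of $S$. Then
\[
\bigl|Q\bigl(S+(a,b)\bigr)-Q\bigl(S+(a,a')+(b,b')\bigr)\bigr|\leq\eps.
\]
\end{lemma}

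\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $R\geq1$ and put $h_c(K)=h\bigl((K-c)\cap B_R(0)\bigr)\in[0,1]$. We write $\approx$ for equality up to an error that tends to zero, uniformly in the systems and points, as $\rho\to\infty$ and then $R\to\infty$.

Let $\|c-c'\|\geq\rho$ and let $K$ be any finite set of vertices. We use \eqref{eq:remove} to discard the part of $K$ outside $B_R(c)\cup B_R(c')$, and apply Theorem~\ref{thm:blob} to what remains. Since a ball has finitely many subsets,
\[
\left|\frac{\tau^K(c,c')}{\tau(c,c')}-h_c(K)h_{c'}(K)\right|
\leq\eta+C\sum_{v\in K\setminus B_R(c)}\tau(c,v)+C\sum_{v\in K\setminus B_R(c')}\tau(c',v),
\]
where $\eta=\eta(\rho,R)$ does not depend on $K$ and tends to zero as $\rho\to\infty$. For any system $S'$, \eqref{eq:density} bounds $\mu_{S'}[\one(v\in K)]$ by $C\sum_y\tau^{*2}(y,v)$, with $y$ ranging over its marked points. If $S'$ has size at most $s+1$, the two sums above therefore have $\mu_{S'}$-mean at most $C(s)\delta(R)$. By \eqref{eq:markov}, it follows that
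\begin{equation}\label{eq:add}
\mu_{S'+(c,c')}[f]\approx\mu_{S'}\bigl[f\cdot h_c(K)h_{c'}(K)\bigr]
\end{equation}
for every function $0\leq f\leq1$ of the clusters of $S'$.

Now let $K$ be the set associated with $S$, and let $K'\supseteq K$ be the set associated with $S'=S+(a,a')$. By \eqref{eq:density}, a cluster has vanishingly small mass of meeting a ball of radius $R$ that is far from both points of its pair. We may thus assume that $K'$ misses $B_R(b')$, that $K'\setminus K$ misses $B_R(b)$, and that $K$ misses $B_R(a')$. Using this, the equality $h(\emptyset)=1$, and \eqref{eq:add} three times, we get
\begin{align*}
Q\bigl(S'+(b,b')\bigr)&\approx\mu_{S'}[h_b(K')h_{b'}(K')]\approx\mu_{S'}[h_b(K)]\\
&\approx\mu_S[h_b(K)h_a(K)h_{a'}(K)]\approx\mu_S[h_b(K)h_a(K)]\approx Q\bigl(S+(a,b)\bigr).
\end{align*}
The first and last quantities do not depend on $R$, so the lemma follows.
\end{proof}

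\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For $t=(t_1,t_2,t_3)$, let $S(J,t)$ be the system whose obstacle is the vertex set of $D$ and whose pairs are $(a_\ell,t_\ell)$, $\ell=1,2,3$. Fix $\cT$, $\bJ$, and $\eps>0$. Take $\sep(0,t_1,t_2,t_3)$ large, and then take $\sep(y)$ large in terms of $t$.

Apply Lemma~\ref{lem:cut} to each pair of $S(\cT,y,\bJ)$ in turn. We give $y_i+a_{i,\ell}$ the new partner $y_i+t_\ell$ when $i$ is internal, and give $y_i$ the new partner $y_i+t_1$ when $i$ is a leaf. This changes $Q$ by at most $\eps$ in total. The resulting system is a union of translates, by the vectors $y_i$, of $2k-2$ fixed systems. These are the systems $S(J_i,t)$ together with a single pair $(0,t_1)$ for each leaf, and the latter have $Q=1$.

As $\sep(y)\to\infty$ with $t$ fixed, the value of $Q$ for the union converges to the product of its values for the parts. Indeed, the denominators are constant. Since clusters are finite, each cluster involved stays within distance $M$ of its own point $y_i$, except on an event whose probability tends to zero as $M\to\infty$, uniformly in $y$. With this restriction, the events defining the parts depend on disjoint sets of edges once $\sep(y)$ is large. Hence
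\begin{equation}\label{eq:cauchy}
\limsup_{\sep(y)\to\infty}\Bigl|Q\bigl(S(\cT,y,\bJ)\bigr)-\prod_{i=k+1}^{2k-2}Q\bigl(S(J_i,t)\bigr)\Bigr|\leq\eps
\end{equation}
whenever $\sep(0,t_1,t_2,t_3)$ is sufficiently large.

When $k=3$, the system $S(\cT,y,\bJ)$ is itself a translate of a system $S(J,t')$. In this case \eqref{eq:cauchy} is the Cauchy criterion for $Q(S(J,t))$ to converge as $\sep(0,t_1,t_2,t_3)\to\infty$. Defining $q(J)$ to be the limit, the theorem follows from \eqref{eq:cauchy}.
\end{proof}

\section{$k$-point function asymptotics}\label{sec:kpoint}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:factor}. Fix $k\geq3$. For $\cT\in\Tr(k)$, let $\Psi_\cT(y)$ be the event that there are edge-disjoint open self-avoiding paths $(\gamma_e)_{e\in E(\cT)}$ with $\gamma_{\{i,j\}}$ joining $y_i$ to $y_j$, and set
\[
\tau_\cT(y)=\prod_{\{i,j\}\in E(\cT)}\tau(y_i,y_j),\qquad\Sigma(x)=\sum_{\cT\in\Tr(k)}\sum_y\tau_\cT(y).
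\]
If $x_1,\ldots,x_k$ are connected then $\Psi_\cT(y)$ holds for some $\cT$ and some $y$ extending $x$, possibly with repeated points. To see this, attach the points one at a time by open paths, each stopped on first hitting the earlier ones. Since $\P(\Psi_\cT(y))\leq\tau_\cT(y)$, we recover the tree-graph inequality $T(x)\leq\Sigma(x)$ of \cite{AN}.

The events $\Psi_\cT(y)$ overlap. We first replace them by disjoint events, then show that only well-separated $y$ matter, and finally sum the asymptotics of Theorem~\ref{thm:factor}.

\subsection{Localization of branch points}

Call a junction \textbf{reduced} if there is no edge of $D$ whose removal disconnects two of $u_1,u_2,u_3$ in $D$. Let $\cJ_R$ be the finite set of reduced junctions with $D\subseteq B_R(0)$. A junction is \textbf{present} at a point $v$ if the open edges touching $v+D$ are exactly the translates by $v$ of its exits and of the edges of $D$. The probability of this event is denoted by $\pi(J)$.

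Let $\cF(\cT,y,\bJ)$ be the event that the following both hold:
\begin{itemize}
\item each $J_i$ is present at $y_i$;
\item once the vertices of $\bigcup_i(y_i+D_i)$ are deleted, each pair of $S(\cT,y,\bJ)$ is connected, and different pairs lie in different clusters.
\end{itemize}
We call these $2k-3$ clusters the \textbf{arms}. If $\bJ\in\cJ_R^{k-2}$ and $\sep(y)>2R+2L$, then the presence events and the condition on the arms depend on disjoint sets of edges, so that
\begin{equation}\label{eq:exact}
\P\bigl(\cF(\cT,y,\bJ)\bigr)=Q\bigl(S(\cT,y,\bJ)\bigr)\prod_i\pi(J_i)\prod_{\text{pairs }(a,b)}\tau(a,b).
\end{equation}
Let $\cG_R(x)$ be the union of these events over all $\cT\in\Tr(k)$, all $\bJ\in\cJ_R^{k-2}$, and all $y$ extending $x$ with $\sep(y)>2R+2L$. The points $x_1,\ldots,x_k$ are connected on $\cG_R(x)$.

\begin{lemma}[No overcounting]\label{lem:unique}
The union defining $\cG_R(x)$ is disjoint.
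\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Call an open edge \emph{separating} if closing it disconnects two of $x_1,\ldots,x_k$. Deleting all separating edges breaks the cluster of $x_1$ into \emph{pieces}. On $\cF(\cT,y,\bJ)$, contracting each arm and each $y_i+D_i$ to a point turns this cluster into a subdivision of $\cT$. Every exit is therefore separating, and no edge of $y_i+D_i$ is separating because $J_i$ is reduced. Thus $y_i+D_i$ is a piece incident to three separating edges.

The separating edges inside an arm are the pivotal edges for the connection between the two points of its pair. They are linearly ordered, so any other piece is incident to at most two separating edges. The graphs $y_i+D_i$ and their exits can thus be read off from the configuration. The way in which the exits split $\{x_1,\ldots,x_k\}$ determines $\cT$, the internal vertex belonging to each of these graphs, and the numbering of its exits. Finally, $y_i$ is the inner endpoint of the first exit.
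\end{proof}

\begin{lemma}[Junctions are small]\label{lem:small}
For each $\cT\in\Tr(k)$,
\[
\lim_{R\to\infty}\ \limsup_{\sep(y)\to\infty}\frac{\P\bigl(\Psi_\cT(y)\setminus\cG_R(y_1,\ldots,y_k)\bigr)}{\tau_\cT(y)}=0.
\]
\end{lemma}

We will use the following form of the max-flow min-cut theorem \cite{FF}. Let $B,Z_1,\ldots,Z_m$ be sets of vertices in a finite graph. Either there are $m$ edge-disjoint paths starting in $B$, the $\ell$th of which ends in $Z_\ell$, or there is a set $\Lambda\supseteq B$ with
\begin{equation}\label{eq:mincut}
\#\{\text{edges leaving }\Lambda\}<\#\{\ell:Z_\ell\cap\Lambda=\emptyset\}.
\end{equation}
(Give each edge capacity one, and let each $Z_\ell$ drain into a common sink through its own arc of capacity one.)

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $1\leq r<R/2$. On $\Psi_\cT(y)$, choose paths $(\gamma_e)$ as in the definition of this event. Consider the following three possibilities.
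\begin{enumerate}
\item[(a)] Some $\gamma_e$ visits $B_R(y_i)$, where $i$ is an internal vertex not in $e$.
\item[(b)] There are $e\neq f$ and vertices $v\in\gamma_e$, $v'\in\gamma_f$ outside $\bigcup_{i>k}B_r(y_i)$ that are equal or are joined by an open path sharing no edge with any of the chosen paths.
\item[(c)] For some internal vertex $i$, there are four open paths from $B_r(y_i)$ that are edge-disjoint from each other and from all $\gamma_e$ with $i\notin e$. Three of them end at the points $y_j$ with $j$ adjacent to $i$, and the fourth ends outside $B_{R/2}(y_i)$.
\end{enumerate}

\noindent\textbf{These events are unlikely.}
We bound each probability by the BK inequality and divide by $\tau_\cT(y)$. For (a), the inequality \eqref{eq:3G} gives a finite sum of terms $C\tau(y_j,v)$ with $v\in B_R(y_i)$ and $j\neq i$. This tends to zero as $\sep(y)\to\infty$. For (b), two applications of \eqref{eq:3G} give
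\[
C\sum_{e\neq f}\ \sum_{i\in e,\,j\in f}\ \sum_{v\notin\bigcup_{l>k}B_r(y_l)}\tau(y_i,v)\tau^{*2}(v,y_j).
\]
A term with $i\neq j$ is at most $\tau^{*3}(y_i,y_j)$, which tends to zero. If $i=j$ then $i$ is internal and the term is at most $\delta(r)$. For (c), we get $C(r)\P(B_r(0)\lra\Z^d\setminus B_{R/2}(0))$, which tends to zero as $R\to\infty$. All three bounds therefore vanish when we let $\sep(y)\to\infty$, then $R\to\infty$, and then $r\to\infty$.

\medskip\noindent\textbf{Finding the junctions.}
It remains to show that $\cG_R$ holds if $\sep(y)$ is large and none of (a)--(c) occurs. Fix an internal vertex $i$. Take the union of the open clusters meeting $B_r(y_i)$, and delete the edges of all $\gamma_e$ with $i\notin e$. In this finite graph let $B=B_r(y_i)$, let $Z_1,Z_2,Z_3$ be the singletons $\{y_j\}$ with $j$ adjacent to $i$, and let $Z_4$ be the set of vertices outside $B_{R/2}(y_i)$. Since (c) fails, some set $\Lambda_i\supseteq B_r(y_i)$ satisfies \eqref{eq:mincut}.

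For each neighbour $j$ of $i$ with $y_j\notin\Lambda_i$, the path $\gamma_{\{i,j\}}$ contributes an edge leaving $\Lambda_i$. So \eqref{eq:mincut} forces $Z_4\cap\Lambda_i=\emptyset$, that is, $\Lambda_i\subseteq B_{R/2}(y_i)$. It follows that exactly three edges leave $\Lambda_i$, one on each path at $i$. Since (a) fails, none of the deleted edges touches $\Lambda_i$, so these are the only open edges leaving $\Lambda_i$ in the full configuration. Let $D_i$ be the open cluster of $y_i$ inside $\Lambda_i$. With these three edges as its exits, $D_i$ is a translated junction that is present.

Deleting all the $D_i$ leaves a middle portion of each $\gamma_e$, which avoids every $\Lambda_i$ and hence every $B_r(y_i)$ with $i>k$. If two middle portions were connected off $\bigcup_iD_i$, then a shortest such connection would use no edge of the chosen paths, and (b) would occur. The arms are therefore distinct.

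Finally we make the junctions reduced. If an edge of $D_i$ separates the inner endpoint of one exit from those of the other two, declare that edge to be the exit instead, and transfer the part of $D_i$ that it cuts off to the corresponding arm. The smaller junction is still present and the arms are still distinct. After finitely many steps every junction is reduced. Since $\Lambda_i\subseteq B_{R/2}(y_i)$, each is a translate of an element of $\cJ_R$ by a vector within distance $R/2$ of $y_i$. Thus $\cG_R$ holds.
\end{proof}

\subsection{Negligibility of degenerate trees}

The sum $\Sigma(x)$ is finite. Indeed, \eqref{eq:3G} gives $\sum_v\tau(a,v)\tau(b,v)\tau(c,v)\leq C\tau(a,c)$, which lets us remove the leaves one at a time.

\begin{lemma}[Branch points are far apart]\label{lem:degenerate}
For each $\cT\in\Tr(k)$ and $r\geq1$,
\[
\sum_y\one(\sep(y)\leq r)\,\tau_\cT(y)=o\Bigl(\sum_y\tau_\cT(y)\Bigr)\qquad\text{as }\sep(x)\to\infty.
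\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:degenerate}]
Let $\mathbf P$ be the probability measure on extensions $y$ of $x$ that is proportional to $\tau_\cT(y)$. Let $j$ be an internal vertex, let $j'\neq j$, and let $M\geq2s\geq2$. We claim that
\begin{equation}\label{eq:resample}
\mathbf P\bigl(\|y_j-y_{j'}\|\leq s,\text{ and }\|y_i-y_{j'}\|\geq M\text{ for all neighbours }i\neq j'\text{ of }j\bigr)\leq Cs^dM^{-2}.
\end{equation}
To see this, condition on all points other than $y_j$, and suppose that the second condition holds. Each factor $\tau(y_i,y_j)$ with $i\neq j'$ varies by at most a constant multiple as $y_j$ ranges over $B_{M/2}(y_{j'})$. The remaining dependence on $y_j$ is through a factor $\tau(y_{j'},y_j)$ or $1$, according as $j'$ is adjacent to $j$ or not. This factor has sum at least $cM^2$ over $B_{M/2}(y_{j'})$ and at most $Cs^d$ over $B_s(y_{j'})$, which proves the claim.

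Let $m=(2k-2)^2$. Given $\eps>0$, choose $r=r_0<r_1<\cdots<r_m$ with $r_{l+1}\geq2r_l$ and $r_l^d\,r_{l+1}^{-2}\leq\eps$. Suppose that $\sep(x)>r_m$ and $\sep(y)\leq r$. By pigeonhole, some interval $(r_l,r_{l+1}]$ contains none of the distances $\|y_i-y_j\|$. The condition $\|y_i-y_j\|\leq r_l$ is then an equivalence relation on the vertices of $\cT$. Some class has at least two members, and it contains at most one leaf.

This class induces a forest in $\cT$, which has at least two vertices of degree at most one. One of these, say $j$, is internal in $\cT$. Let $j'$ be its neighbour in the class if it has one, and any other member of the class if not. The event in \eqref{eq:resample} then holds with $s=r_l$ and $M=r_{l+1}$. A union bound over $l$, $j$, and $j'$ gives $\mathbf P(\sep(y)\leq r)\leq C\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
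The case $k=2$ is \eqref{A}, so let $k\geq3$. Define
\[
V_R=\sum_{J\in\cJ_R}\pi(J)q(J),\qquad V=\sup_RV_R=\sum_{J\text{ reduced}}\pi(J)q(J).
\]
Fix $R$. By \eqref{eq:exact}, \eqref{A}, and Theorem~\ref{thm:factor}, the ratio $\P(\cF(\cT,y,\bJ))/\tau_\cT(y)$ is bounded and converges to $\prod_i\pi(J_i)q(J_i)$ as $\sep(y)\to\infty$. Summing over $\cT$, $y$, and $\bJ$ and using Lemmas~\ref{lem:unique} and~\ref{lem:degenerate}, we find that
\[
\frac{\P(\cG_R(x))}{\Sigma(x)}\longrightarrow V_R^{k-2}\qquad\text{as }\sep(x)\to\infty.
\]
In particular $V\leq1$, since $\P(\cG_R(x))\leq T(x)\leq\Sigma(x)$. We also have
\[
0\leq T(x)-\P(\cG_R(x))\leq\sum_{\cT\in\Tr(k)}\sum_y\P\bigl(\Psi_\cT(y)\setminus\cG_R(x)\bigr).
\]
By Lemmas~\ref{lem:small} and~\ref{lem:degenerate}, the right-hand side divided by $\Sigma(x)$ tends to zero as $\sep(x)\to\infty$ and then $R\to\infty$. Hence $T(x)/\Sigma(x)\to V^{k-2}$.

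Since $\tau\asymp G$, Lemma~\ref{lem:degenerate} shows that the terms with $\sep(y)$ bounded are negligible in both $\Sigma(x)$ and $G(x_1,\ldots,x_k)$. Each tree has $2k-3$ edges, so \eqref{A} gives $\Sigma(x)\sim A^{2k-3}G(x_1,\ldots,x_k)$. Lemma~\ref{lem:positive} below shows that $V>0$, which completes the proof.
\end{proof}

\appendix
\section{Positivity of the vertex factor}\label{sec:positive}

As in \cite{BH}, we prove positivity by gluing three distinct clusters together. Starting the clusters far apart lets us do this without any topological argument.

\begin{lemma}\label{lem:positive}
There is $c>0$ such that $T(x_1,x_2,x_3)\geq c\,\Sigma(x_1,x_2,x_3)$ whenever $\sep(x)$ is sufficiently large.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Let $z=(n,0,\ldots,0)$ and let $\ell_u$ be the straight nearest-neighbour path from $u$ to $u+2z$. Let $\mathcal D_u$ be the event that $x_1\lra u$, $x_2\lra u+z$, and $x_3\lra u+2z$ in three distinct clusters. By \eqref{eq:indep}, we can fix $n$ and then $r$ so large that
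\[
\P(\mathcal D_u)\geq c\,\tau(u,x_1)\tau(u,x_2)\tau(u,x_3)\qquad\text{whenever }\sep(x_1,x_2,x_3,u)>r.
\]

Let $\cA_u$ be the event that $\ell_u$ is open and that, after its edges are closed, $x_1,x_2,x_3$ lie in distinct clusters each of which meets $\ell_u$. The second condition does not depend on the edges of $\ell_u$ and is implied by $\mathcal D_u$. Hence $\P(\cA_u)\geq p^{2n}\P(\mathcal D_u)$.

Suppose that $\cA_u$ holds and that $\ell_v$ is open and vertex-disjoint from $\ell_u$. Then $\ell_v$ meets at most one of the three clusters. The other two remain joined through $\ell_u$ when $\ell_v$ is closed, so $\cA_v$ fails. At most $4n+1$ of the events $\cA_u$ can therefore hold at once, and each of them implies that $x_1,x_2,x_3$ are connected. Thus
\[
T(x_1,x_2,x_3)\geq\frac{p^{2n}}{4n+1}\sum_u\P(\mathcal D_u),
\]
and the claim follows from Lemma~\ref{lem:degenerate}.
\end{proof}

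\end{document}
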